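\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\lms}{\longmapsto}
\newcommand{\lra}{\longrightarrow}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title{Cluster ensembles and the dilogarithm:\\ The intertwiner for a complex Planck constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

{\bf Abstract.} For a real Planck constant $\hbar$, Fock and Goncharov realized the mutations of quantum cluster ${\cal X}$-varieties by unitary operators. We find all non-real $\hbar$ for which this can be done with normal generators. In the skew-symmetric case the condition is $\hbar^{-1}+\overline\hbar^{-1}\in\Z$. The intertwiner is then essentially unique, and it satisfies all relations of the cluster modular groupoid. The results hold for every skew-symmetrizable seed.

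\vskip 3mm
A seed ${\bf i}=(I,\varepsilon,d)$ determines a quantum torus, whose generators $X_i=e^{x_i}$ change under a mutation by rational formulas. The main result of \cite{FG2}, Theorem 4.3 there, is an operator between the spaces $L^2({\cal A}^+)$ of two adjacent seeds which implements these formulas, both for the seed and for its chiral dual. It requires $\hbar$ to be real.

If $\hbar$ is not real, the generators cannot be selfadjoint. As usual in the quantization of a complex phase space, we represent them by normal operators satisfying the Weyl form of the relations
\begin{equation}\label{heis}
[x_i,x_j]=2\pi i\hbar\,\widehat\varepsilon_{ij},\qquad [x_i,x_j^*]=0 .
\end{equation}
Such representations exist for every $\hbar$. Chiral duality (\cite{FG2}, Lemma 2.1) allows us to assume $\im\hbar>0$. Put $\hbar_k=\hbar/d_k$ and $q_k^z=e^{\pi i\hbar_kz}$. The {\it level} in the direction $k$ is the real number
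$$
N_k:=\hbar_k^{-1}+\overline\hbar_k^{-1}.
$$
We prove the following.

\begin{itemize}
\item {\it Existence and uniqueness} (Theorem \ref{main}). The mutation in a non-isolated direction $k$ has a unitary intertwiner if and only if $N_k\in\Z$ and the non-zero spectrum of $X_k$ lies in $-q_k^{\Z+i\R}$. The mutated representation is unique, and the intertwiner is the phase of the $q$-exponential of $X_k$. When all $d_k=1$, the allowed $\hbar$ thus lie on the imaginary axis and on the circles $|\hbar-1/N|=1/|N|$, $N\in\Z-\{0\}$.

\item {\it Relations} (Theorem \ref{rel}). At integral levels the intertwiners form a faithful unitary representation of the cluster modular groupoid. It is linear, not merely projective. Every trivial cluster transformation gives an operator dilogarithm identity with constant $1$.

\item {\it Level zero} (Proposition \ref{zero}). For $0<q<1$ the bimodule of \cite{FG2} itself, restricted to a lattice in ${\cal A}^+$, has unitary intertwiners. They tend to the tropical mutations as $q\to0$ and to the classical ones as $q\to1$.
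\end{itemize}

Applied to moduli spaces of local systems \cite{FG1,GS}, this gives unitary representations of mapping class groups at every integral level. The non-existence statement concerns representations of (\ref{heis}) in the sense of Definition \ref{rep}. We make no claim about other kinds of representations.

\vskip 3mm
For real $\hbar$, the relations up to scalars are treated in \cite{FG3}, and Kim \cite{K} computed the scalars for the relations of rank at most two. Kashaev and Nakanishi \cite{KN} attached quantum dilogarithm identities to arbitrary periods. Goncharov and Shen \cite{GS} extended the construction to $|\hbar|=1$; after the shift $\hbar\mapsto\hbar+1$ this is our level one.

The special function we use is not new. For real $q$ it is due to Woronowicz \cite{Wo}, who found the spectral condition in that case and proved a form of Lemma \ref{one}. So{\l}tan \cite{S} carried the function and the lemma over to the spirals of even level. Dilogarithms of level $N$ and their pentagon relation were used for triangulations by Andersen and Kashaev \cite{AK} and by Dimofte \cite{D}. In complex Chern--Simons theory, integrality of the level comes from gauge invariance \cite{Wi}. The level zero operator of Section 4.5 appears in the work of Ambrosino and Gaiotto \cite{AG} on Schur quantization \cite{GT}, where the agreement of different charts is deduced from conjectural properties of Schur indices. To our knowledge, the new points are that integrality is forced by the existence of a single intertwiner, and that it suffices for all relations of all seeds.

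Several ideas are borrowed. The decomposition of a mutation into two parts comes from \cite{FG3}, as does the plan of proving relations by means of an invariant Schwartz space. We use tropical signs as in \cite{KN}.

\vskip 3mm
Section 2 contains the cluster notation and the results we quote. Section 3 introduces the representations. The theorems are stated and proved in Section 4. The properties {\bf C1}--{\bf C6} of the dilogarithm are proved in Section 5, independently of the rest.

\section{Cluster ensembles}

\subsection{Basic definitions}

We follow the conventions of \cite{FG2}. Thus $\varepsilon$ is an integral matrix, the $d_i$ are positive integers, and $\widehat\varepsilon_{ij}=\varepsilon_{ij}/d_j$ is skew-symmetric. Let $\Lambda$ be the lattice with the basis $e_i$, $i\in I$, and the form $(e_i,e_j)=\widehat\varepsilon_{ij}$. For $z\in\C$ write $q^z=e^{\pi i\hbar z}$ and $\overline q^{\,z}=e^{-\pi i\overline\hbar z}$. The quantum torus has the basis $X^v$, $v\in\Lambda$, with
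\begin{equation}\label{torus}
X^vX^w=q^{(v,w)}X^{v+w},\qquad X_i=X^{e_i}.
\end{equation}
Set $\nu_k(v)=d_k(e_k,v)$. This is an integer, since $\nu_k(e_i)=-\varepsilon_{ik}$.

Let $\mu_k:{\bf i}\to{\bf i'}$ be a mutation, and let $[a]_+=\max(a,0)$. There are two isometries
$$
\iota^\pm:\Lambda'\lra\Lambda,\qquad e'_k\lms-e_k,\qquad e'_i\lms e_i+[\pm\varepsilon_{ik}]_+e_k\quad(i\ne k).
$$
The quantum mutation map is determined by the rule
\begin{equation}\label{mut}
X'^{v'}\lms X^v\prod_{a=1}^{\nu}(1+q_k^{2a-1}X_k)\qquad\mbox{if } v=\iota^+v',\quad\nu=\nu_k(v)\ge0 .
\end{equation}
For each $i$ this rule applies to at least one of $v'=\pm e'_i$.

A {\it cluster transformation} is a sequence of mutations followed by a relabelling. It is {\it trivial} if it returns to the initial seed and induces the identity map of the ${\cal A}$-torus. The morphisms of the {\it modular groupoid} ${\cal G}$ are cluster transformations modulo trivial ones.

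\subsection{Principal coefficients}

Enlarge $\Lambda$ to a lattice $M$ by adding basis vectors $f_i$, $i\in I$, with $(f_i,e_k)=\delta_{ik}/d_k$ and $(f_i,f_j)=0$. Take a copy $\overline I$ of $I$, and put $f_{\overline\imath}=e_i-\sum_{j\in I}\varepsilon_{ij}f_j$ and $J=I\sqcup\overline I$. The vectors $f_j$, $j\in J$, form a basis of $M$, and
$$
e_i=\sum_{j\in J}\varepsilon_{ij}f_j,\qquad\nu_k(f_j)=-\delta_{jk},
$$
where the first formula defines the extension of $\varepsilon$. This is a quantum seed in the sense of \cite{BZ}, with cluster variables $B_j=X^{f_j}$. Both formulas persist under mutations. The isometries $\iota^\pm$ extend to $M'\to M$ by
$$
f'_j\lms f_j\quad(j\ne k),\qquad f'_k\lms-f_k+\sum_{j\in J}[\mp\varepsilon_{kj}]_+f_j .
$$
The exchange relation is $B'_k=X^v+X^{v+e_k}$, where $v=\iota^+f'_k$ and $v+e_k=\iota^-f'_k$.

We quote three facts, in which $q$ is a formal variable.

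\vskip 2mm
{\bf F1} (Laurent phenomenon, \cite{BZ}, Section 5). The intersection ${\mathbb U}$ of the quantum tori of all seeds contains all cluster variables. For any seed and any $k\in I$, it lies in the algebra generated by $B_k$, $B'_k$ and the $B_j^{\pm1}$, $j\ne k$.

\vskip 2mm
{\bf F2} (sign coherence, \cite{GHKK}). Let ${\bf c}$ be a cluster transformation with directions $k_1,\dots,k_r$. There are signs $s_1,\dots,s_r$ such that each vector $c_j=s_j\,\iota^{s_1}\cdots\iota^{s_{j-1}}(e_{k_j})$ is a non-negative combination of the initial $e_i$. We write $\iota_{\bf c}$ for the composition of $\iota^{s_1}\cdots\iota^{s_r}$ with the relabelling.

\vskip 2mm
{\bf F3} (synchronicity, \cite{N} and \cite{BZ}, Theorem 6.1). A cluster transformation ${\bf c}:{\bf i}\to{\bf i}$ is trivial if and only if $\iota_{\bf c}$ is the identity on $\Lambda$. In that case $\iota_{\bf c}$ is the identity on $M$, and ${\bf c}$ returns each $B_j$ to itself.

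\section{$\ast$-quantization with a complex Planck constant}

\subsection{Representations by normal operators}

Let $L$ be $\Lambda$ or $M$. Extend the form bilinearly to $L_\C$, and set $L^\sharp=L+iL_\R$.

\begin{definition}\label{rep}
A representation of $L$ is a strongly continuous family of unitary operators $W(\alpha)$, $\alpha\in L^\sharp$, in a Hilbert space $H\neq0$, such that
$$
W(\alpha)W(\beta)=\exp\Bigl(\frac{\pi i}{2}\re\bigl(\hbar\,(\alpha,\beta)\bigr)\Bigr)W(\alpha+\beta).
$$
For $v\in L$, the normal operator $X^v=W(v)|X^v|$ is defined by $|X^v|^{it}=W(itv)$.
\end{definition}

This is the integrated form of (\ref{heis}), with $W(\alpha)=\exp(i\im\sum\alpha_jx_j)$. Comparing phases and moduli, one finds
\begin{equation}\label{scale}
W(\alpha)X^vW(\alpha)^{-1}=q^{(\alpha,v)}X^v .
\end{equation}
If $(v,L)\ne0$, then $X^v$ has no eigenvectors. Indeed, by (\ref{scale}) an eigenvector would be orthogonal to its images under some $W(\alpha)$ with $\alpha$ arbitrarily small.

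Let $D$ be the space of vectors $\xi$ such that $y\mapsto W(iy)\xi$ extends from $L_\R$ to an entire function on $L_\C$. It is stable under $W(\alpha)$ and $|X^v|^z$. By analytic continuation, the operators $X^v$ satisfy (\ref{torus}) on $D$ and commute there with all $(X^w)^*$.

\begin{lemma}\label{moll}
For each $\xi\in H$ there are vectors $\xi_n\in D$ converging to $\xi$ such that $B\xi_n\to B\xi$ for every product $B$ of operators $X^v$, $|X^v|$ which is defined on $\xi$. In particular, $D$ is a core for each $X^v$.
\end{lemma}

{\bf Proof}. Take $\xi_n=\int\gamma_n(y)W(iy)\xi\,dy$, where the $\gamma_n$ are Gaussian densities shrinking to $0$. Gaussians are entire, so $\xi_n\in D$. By (\ref{scale}), $BW(iy)=e^{l(y)}W(iy)B$ for a linear function $l$. Hence $B\xi_n=\int\gamma_n(y)e^{l(y)}W(iy)B\xi\,dy\to B\xi$. \hfill$\square$

\subsection{Admissible representations}

The kernel of $z\mapsto q_k^z$ is generated by $2/\hbar_k$, whose real part is $N_k$. Suppose that $N_k\in\Z$, and set
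$$
G_k:=\{q_k^z\mid\re z\in\Z\},\qquad\Sigma_k:=-G_k .
$$
Then $G_k$ is a closed subgroup of $\C^*$. It consists of $|N_k|$ logarithmic spirals if $N_k\ne0$, and of concentric circles if $N_k=0$.

\begin{definition}
A representation is admissible if, for every $k\in I$, one has $N_k\in\Z$ and the spectrum of $X_k$ lies in $\Sigma_k\cup\{0\}$.
\end{definition}

Put $\zeta_k=2e_k/\hbar_k\in L^\sharp$. The operator $W(\zeta_k)$ commutes with all $W(\alpha)$, because $\nu_k$ is integral. It is the value on $X_k$ of the character $x\mapsto\exp(i\im(2\log x/\hbar_k))$, whose kernel is $G_k$. So the spectral condition means that
\begin{equation}\label{adm}
W(\zeta_k)=(-1)^{N_k}.
\end{equation}

\begin{lemma}\label{admmut}
If $W$ is admissible, then $W\circ\iota^\pm$ is admissible for the seed ${\bf i'}$.
\end{lemma}

{\bf Proof}. Only the indices $i$ with $\pm\varepsilon_{ik}>0$ need to be checked. For them $\iota^\pm\zeta'_i=\zeta_i+b\zeta_k$, where $b=|\varepsilon_{ki}|$. Moreover $\frac12\re(\hbar(\zeta_i,b\zeta_k))=\pm b^2N_k$. Therefore
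$$
W(\zeta_i+b\zeta_k)=(-1)^{N_i+bN_k+b^2N_k}=(-1)^{N_i}.\eqno\square
$$

\section{The intertwiner}

\subsection{A bimodule of functions on a part of the complex ${\cal A}$--torus}

Suppose that all $N_k$ are integers. Let $Z\subset\Lambda^\sharp$ be the discrete subgroup freely generated by the $\zeta_k$. The coordinates $A_k=q_k^{\alpha_k}$ identify $\Lambda^\sharp/Z$ with
$$
{\cal A}^\hbar_{\bf i}:=\prod_{k\in I}G_k\subset{\cal A}_{\bf i}(\C).
$$
This group replaces ${\cal A}^+_{\bf i}$. We give it the Haar measure induced by $\prod d\im\alpha_k$.

By (\ref{adm}), the admissible representations of $\Lambda$ are the projective representations of ${\cal A}^\hbar_{\bf i}$ with a certain multiplier. In particular they exist: there is the regular one, in $L^2({\cal A}^\hbar_{\bf i})$. Let ${\cal H}^\hbar_{\bf i}$ be the von Neumann algebra it generates. As a twisted group algebra of an abelian group, it carries the Plancherel trace, and
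$$
L^2({\cal H}^\hbar_{\bf i},{\rm tr})=L^2({\cal A}^\hbar_{\bf i}).
$$
So this space is an ${\cal H}^\hbar_{\bf i}$-bimodule. Right multiplications by $W(-\alpha)$ form an admissible representation $W^o$ for the chiral dual seed ${\bf i}^o=(I,-\varepsilon,d)$. By Lemma \ref{admmut}, the map $\iota^+$ induces an isomorphism ${\cal H}^\hbar_{\bf i'}\to{\cal H}^\hbar_{\bf i}$. It preserves the Haar measure, and hence the trace.

\subsection{The intertwiner via the dilogarithm of integral level}

\begin{definition}\label{int}
Let $W$, $W'$ be representations of $\Lambda$, $\Lambda'$ in $H$, $H'$. A unitary operator $K:H'\to H$ is an intertwiner for $\mu_k$ if, for each $v'=\pm e'_i$ to which (\ref{mut}) applies, the operator $KX'^{v'}K^{-1}$ is defined on $D$ and equals there the right hand side of (\ref{mut}).
\end{definition}

If $N_k\in\Z$, the product
$$
\Phi_k(x)=\prod_{a\ge1}\frac{\overline{1+q_k^{2a-1}x}}{1+q_k^{2a-1}x}
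$$
extends to a continuous function of modulus one on $\Sigma_k$, see Section 5.

\begin{theorem}\label{main}
Let $\im\hbar>0$, let $W$ be a representation of $\Lambda$, and suppose that $\varepsilon_{ik}\ne0$ for some $i$.

a) A representation $W'$ with an intertwiner for $\mu_k$ exists if and only if $N_k\in\Z$ and the spectrum of $X_k$ lies in $\Sigma_k\cup\{0\}$. In that case one can take $W'=W\circ\iota^+$ and $K=\Phi_k(X_k)$.

b) For every such pair $(W',K)$, the representation $\Ad K\circ W'$ equals
\begin{equation}\label{muW}
\mu_kW:=\Ad\Phi_k(X_k)\circ W\circ\iota^+ .
\end{equation}
\end{theorem}

We use (\ref{muW}) to define $\mu_kW$ for any $k$ and any admissible representation of $\Lambda$ or $M$. By Lemma \ref{admmut} the operation can be iterated, so ${\bf c}W$ is defined for every cluster transformation ${\bf c}$.

\begin{theorem}\label{rel}
Let $\im\hbar>0$, and let all $N_k$ be integers.

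a) If $W$ is admissible and ${\bf c}$ is trivial, then ${\bf c}W=W$. Moreover, in the notation of {\bf F2},
\begin{equation}\label{ident}
\Phi_{k_1}(X^{c_1})^{s_1}\cdots\Phi_{k_r}(X^{c_r})^{s_r}=1 .
\end{equation}

b) The operators
$$
{\bf K}:L^2({\cal A}^\hbar_{\bf i'})\lra L^2({\cal A}^\hbar_{\bf i}),\qquad a\lms\Phi_k(X_k)\,\iota^+(a)\,\Phi_k(X_k)^{-1},
$$
are intertwiners for both $W$ and $W^o$. Together with the relabellings they form a unitary representation of ${\cal G}$, in which no non-trivial automorphism of a seed acts by a scalar.
\end{theorem}

Until the end of Section 4.3 we write $X,q,\hbar,\Phi,\Sigma$ for $X_k,q_k,\hbar_k,\Phi_k,\Sigma_k$. Let $v\in L$ satisfy $\nu_k(v)=\pm\nu$, where $\nu>0$. Set
$$
V=W(v),\qquad R=|X^v|^{1/\nu},\qquad P(x)=P_\nu(x):=\prod_{a=1}^\nu(1+q^{2a-1-\nu}x).
$$
Then $X^v=VR^\nu$, and (\ref{scale}) gives
\begin{equation}\label{RV}
R^{it}XR^{-it}=q^{\mp it}X,\qquad VXV^{-1}=q^{\mp\nu}X .
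\end{equation}
For the upper sign, the right hand side of (\ref{mut}) equals $VP(X)R^\nu$ on $D$. For $\nu=1$ and either sign, $VP(X)R=X^v+X^{v+e_k}$ on $D$.

\begin{lemma}\label{one}
Suppose that $N_k\in\Z$ and the spectrum of $X$ lies in $\Sigma\cup\{0\}$. Then the normal operator $Y=\Phi(X)^{\pm1}X^v\Phi(X)^{\mp1}$ equals $VP(X)R^\nu$ on $D$. If $\nu=1$, then $D$ is a core for $Y$.
\end{lemma}

{\bf Proof}. Take the upper sign. Let $g$ be a function on $\Sigma$. Suppose that $g(q^{-z}x)$, $z\in i\R$, has a holomorphic continuation $g_z(x)$ to the strip $0\le\re z\le\nu$, bounded by $C(1+|q^{-z}x|^\nu)$. For $\xi\in D$, the vector $g_z(X)R^z\xi$ is continuous on the strip and holomorphic inside. At $z=it$ it equals $R^{it}g(X)\xi$. So $g(X)\xi$ lies in the domain of $R^\nu$, and
\begin{equation}\label{shift}
R^\nu g(X)\xi=g_\nu(X)R^\nu\xi .
\end{equation}
By {\bf C1}--{\bf C4} this applies to $g=\Phi^{-1}$, with $g_\nu(x)=P(x)\Phi(q^\nu x)^{-1}$. Since $\Phi(X)V=V\Phi(q^\nu X)$, the first claim follows.

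Let $\nu=1$, and let $\overline D$ be the closure of $D$ in the graph norm of $Y$. The space $\Phi(X)D$ is a core for $Y$, so it suffices to show that it lies in $\overline D$. Take $\eta\in D$ and the functions $h_\delta$ of {\bf C5}. Put $\xi_\delta=\Phi(X)h_\delta(X)\eta$. By (\ref{shift}), $R\xi_\delta$ is a bounded function of $X$ applied to $R\eta$. Thus $R$ and $XR$ are defined on $\xi_\delta$, and Lemma \ref{moll} gives $\xi_\delta\in\overline D$.

Now apply (\ref{shift}) to $h_\delta$. Since $-1$ is not an eigenvalue of $X$, dominated convergence shows that $h_\delta(X)\eta\to\eta$ in the graph norm of $R$. This means that $\xi_\delta\to\Phi(X)\eta$ in the graph norm of $Y$.

For the lower sign one continues $g(q^zx)$ instead. The same argument applies to the complex conjugate functions $\Phi$, $\overline{\Phi h_\delta}$, $\overline{h_\delta}$, using the second formula in {\bf C3}. \hfill$\square$

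\vskip 3mm
If $\nu_k(v)=0$, then $X^v$ commutes with $\Phi(X)$. So the lemma proves the existence assertion of Theorem \ref{main}.

\subsection{Integrality of the level, and uniqueness}

We complete the proof of Theorem \ref{main}. Given an intertwiner, use it to identify $H'$ with $H$. A normal operator has no proper normal extension. Hence $X'_k=X^{-1}$, and $X'_i=X_i$ for all $i\ne k$ with $\varepsilon_{ik}=0$.

For any other $i$, choose $v'=\pm e'_i$ so that $v=\iota^+v'$ has $\nu=\nu_k(v)>0$. Write $Y'=X'^{v'}=V'R'^\nu$ for the polar decomposition. Both pairs $(R,V)$ and $(R',V')$ satisfy (\ref{RV}) with the upper sign. The operators $Y'$ and $Y'^*$ have the same domain, so on $D$
\begin{equation}\label{YY}
V'R'^\nu=VP(X)R^\nu,\qquad V'^{-1}R'^\nu=R^\nu\overline P(X^*)V^{-1}=V^{-1}\overline P(X^*)R^\nu .
\end{equation}
Here $\overline P$ is the polynomial with the conjugate coefficients.

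\vskip 3mm
{\it The cocycle}. For $0\le\re z\le\nu$ define on $D$
$$
u(z)=R'^zR^{-z}.
$$
For $z\in i\R$ this is a unitary operator commuting with $X$. For these $z$, formulas (\ref{YY}) give
\begin{align}
u(z)\,P(q^{-z-\nu}X)&=V'\,u(z+\nu)\,V^{-1},\label{u1}\\
u(z)\,\overline P(\overline q^{\,z+\nu}X^*)&=V'^{-1}u(z+\nu)\,V.\label{u2}
\end{align}

Let $\xi\in D$. By (\ref{YY}), the function $R^{-z}\xi$ is entire for the graph norm of $R'^\nu$, and grows at most exponentially on the strip. So $u(z)\xi$ is continuous on the strip, holomorphic inside, and of at most exponential growth. Its norms at $it$ and $\nu+it$ are $\|\xi\|$ and $\|P(q^{-it}X)\xi\|$. The maximum principle, applied to $w\mapsto e^{(w-z)^2}u(w)\xi$, yields
\begin{equation}\label{three}
\|u(z)\xi\|\le C\bigl(\|\xi\|+|q^{-z}|^\nu\,\|X^\nu\xi\|\bigr),
\end{equation}
where $C$ depends only on $\hbar$ and $\nu$.

Let $E$ be the spectral projection of $X$ for a bounded set. Since $D$ is a core for $X^\nu$, estimate (\ref{three}) defines bounded operators $u(z)E$. They are strongly continuous on the strip and holomorphic inside, and (\ref{u1}), (\ref{u2}) hold on $EH$.

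\vskip 3mm
{\it Continuation to the left}. Fix $x\ne0$ in the spectrum of $X$, and a rectangle $\Delta=\{|\re z|<\nu,\ |\im z|<T\}$. Consider the zeros in $\overline\Delta$ of the two functions
$$
P(q^{-z-\nu}x),\qquad\overline P(\overline q^{\,z+\nu}\overline x).
$$
At a common zero we have $q^{-z-\nu}x=-q^j$ and $q^{\overline z+\nu}x=-q^{j'}$, where $j,j'$ are integers of the same parity. Dividing, and using $|q|\ne1$, we get $\re z\in\Z$.

Surround all the zeros by small disjoint closed discs. Let $E$ be the spectral projection for a sufficiently small neighbourhood of $x$. Then each of the polynomial factors in (\ref{u1}), (\ref{u2}) is invertible on $EH$, as long as $z\in\Delta$ lies outside the discs around its own zeros. By Morera's theorem, each equation continues $u(z)E$ across the imaginary axis to the complement of its own discs. The two continuations agree on the complement of all the discs, which is connected.

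Thus $u(z)E$ is holomorphic on $\Delta$ outside small discs whose centres have integral real parts. Remove also the mirror images of these discs in the imaginary axis. On the remaining domain,
$$
\bigl(u(-\overline z)E\bigr)^*\,u(z)E=E,
$$
because this holds on the imaginary axis. We have proved:

\vskip 2mm
$(*)$ {\it Let $z\in\Delta$ and $\re z\notin\Z$. If the neighbourhood of $x$ is small enough, then $u(\cdot)E$ is holomorphic at $z$, and $u(z)$ is bounded below on $EH$.}

\vskip 3mm
{\it Integrality}. We claim that every solution of $q^z=-x$ has $\re z\in\Z$. Suppose not. The spectrum is invariant under multiplication by $q^{\pm\nu}$. So, changing $x$, we find a point $z_0$ with
$$
P(q^{-z_0-\nu}x)=0,\qquad-\nu<\re z_0<0,\qquad\re z_0\notin\Z .
$$
Choose $T>|\im z_0|$. Apply $(*)$ to the pairs $(x,z_0)$ and $(q^{-\nu}x,z_0+\nu)$, with the projections $E$ and $V^{-1}EV$. By continuation, (\ref{u1}) holds on $EH$ at $z_0$. Its right hand side is bounded below. Its left hand side is not, since $u(z_0)E$ is bounded and $x$ lies in the spectrum. This contradiction proves the claim.

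The solutions of $q^z=-x$ form a coset of $(2/\hbar)\Z$. Hence $N_k=\re(2/\hbar)\in\Z$ and $x\in\Sigma$. This proves a).

\vskip 3mm
{\it Uniqueness}. Let $E_\delta$ be the spectral projection for $|X|\le\delta$. Fix $T$. For small $\delta$, repeated use of (\ref{u1}) in both directions continues $u(z)E_\delta$ to the disc $|z|\le T$. The number of steps is bounded in terms of $T$, and the polynomial factors involved tend to $1$ as $\delta\to0$. So (\ref{three}) bounds the continuation by $4C$ once $\delta$ is small. Since $u(0)=1$, the Schwarz lemma gives $\|(u(it)-1)E_\delta\|\le(4C+1)|t|/T$. As $T$ is arbitrary,
$$
\lim_{\delta\to0}\|(u(it)-1)E_\delta\|=0 .
$$

Let $Y''=V''R''^\nu$ come from a second intertwiner. The space $Y'^*D=V^{-1}\overline P(X^*)D$ is dense, because $X$ has no eigenvectors and $D$ is a core for $\overline P(X^*)$. On this space $V'^2$ is determined by (\ref{YY}). Therefore $V'^2=V''^2$, and this operator commutes with $w=R'^{it}R''^{-it}$.

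It follows that $\|(w-1)E_\delta\|$ is unchanged when $\delta$ is multiplied by $|q|^{2\nu}$. But $w$ is the ratio of the two cocycles, so this norm tends to $0$ with $\delta$. Hence $w=1$ and $R'=R''$. Then (\ref{YY}) gives $V'=V''$ on the dense space $R'^\nu D$. So all the generators $X'_i$ are uniquely determined, which proves b). \hfill$\square$

\subsection{The relations}

Let $W$ be an admissible representation of the larger lattice $M$. Each $F\in{\mathbb U}$ acts on $D$ through its Laurent expansion. Denote by $F^\dagger$ its formal adjoint on $D$; it commutes with the action of ${\mathbb U}$. Both operators extend by duality to the space $D^\vee\supset H$ of all antilinear functionals on $D$. Monomials act invertibly on $D^\vee$. Define the {\it Schwartz space}
$$
{\cal S}(W)=\{w\in H\mid F_1F_2^\dagger w\in H\ \mbox{ for all }F_1,F_2\in{\mathbb U}\}.
$$
It contains $D$ and is stable under ${\mathbb U}$ and ${\mathbb U}^\dagger$.

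\begin{proposition}\label{schw}
One has ${\cal S}(\mu_kW)={\cal S}(W)$, with the same actions of ${\mathbb U}$ and ${\mathbb U}^\dagger$. Moreover,
\begin{equation}\label{sign}
\mu_kW=\Ad\Phi_k(X_k^{-1})^{-1}\circ W\circ\iota^- .
\end{equation}
\end{proposition}

{\bf Proof}. The space $D$ for $\mu_kW$ is $D'=\Phi_k(X_k)D$. Call $B'_k$ and the $B_j$, $j\in J$, the {\it letters}. We claim that the closures of a letter on $D$ and on $D'$ are one and the same normal operator.

For $B_j$, $j\ne k$, this holds because it commutes with $\Phi_k(X_k)$. For $B'_k$ it is Lemma \ref{one} with the upper sign and $v=\iota^+f'_k$. The letter $B_k$ acts on $D'$ as $\Ad\Phi_k(X_k)(X^{f_k}+X^{f_k+e_k})$, so for it the claim is Lemma \ref{one} with the lower sign and $v=f_k$.

A core for a normal operator is also a core for its adjoint. So, if $B$ is a letter or the adjoint of a letter and $w,w_1\in H$, the equation $Bw=w_1$ has the same meaning in $D^\vee$ and in $D'^\vee$. By induction, any word in the letters and their adjoints, applied to a vector of ${\cal S}(\mu_kW)$, gives the same result in the two spaces.

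Take $w\in{\cal S}(\mu_kW)$ and $F=F_1F_2^\dagger$. Let $w_1\in{\cal S}(\mu_kW)$ be the vector $Fw$ computed in $D'^\vee$. By {\bf F1} there is a monomial $B$ in the $B_j$, $B_j^\dagger$, $j\ne k$, such that $BF$ is a linear combination of words. Hence $BFw=Bw_1$ holds in $D^\vee$ as well. Cancelling $B$, we get $Fw=w_1$ in $D^\vee$. So ${\cal S}(\mu_kW)\subset{\cal S}(W)$, compatibly with the actions. The argument is symmetric in $D$ and $D'$.

Both sides of (\ref{sign}) assign the operator $B_j$ to $f'_j$ for $j\ne k$. Both assign to $f'_k$ the closure of $B'_k$ on $D$. For the right hand side this is Lemma \ref{one} with the lower sign, applied to $-e_k$ in place of $e_k$ and to $v=\iota^-f'_k$. \hfill$\square$

\vskip 3mm
{\bf Proof of Theorem \ref{rel}}. For any ${\bf c}$, denote the left hand side of (\ref{ident}) by $T_{\bf c}$.

a) First let $W$ be a representation of $M$. Iterating (\ref{muW}) and (\ref{sign}), we obtain
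\begin{equation}\label{cW}
{\bf c}W=\Ad T_{\bf c}\circ W\circ\iota_{\bf c}.
\end{equation}
Let ${\bf c}$ be trivial. By Proposition \ref{schw} and {\bf F3}, the normal operators assigned to $f_j$ by $W$ and by ${\bf c}W$ agree on the common Schwartz space. This space is a core for both. So they are equal, and ${\bf c}W=W$.

Since $\iota_{\bf c}=1$, the operator $T_{\bf c}$ commutes with all $W(\alpha)$. Put $f=\sum_{i\in I}f_i$. Conjugation by $W(nf)$ multiplies $X^{c_j}$ by $q^{n(f,c_j)}$, and $(f,c_j)>0$ by {\bf F2}. As $n\to\infty$, each conjugated factor of $T_{\bf c}$ tends strongly to $1$, by {\bf C2}. Hence $T_{\bf c}=1$.

Now let $W$ be an admissible representation of $\Lambda$. For $g\in G=\prod G_k$ let $W^g$ be its twist by $X_k\mapsto g_kX_k$, which is again admissible. The direct integral of the $W^g$ acts in $L^2(G;H)$. It extends to an admissible representation of $M$, in which $W(\sum_{k\in I}\beta_kf_k)$ is the substitution $g_k\mapsto q_k^{\beta_k}g_k$. So (\ref{ident}), and the restrictions of (\ref{sign}), (\ref{cW}) to the smaller lattices, hold for almost all $W^g$. All operators involved depend strongly continuously on $g$, because $\Phi_k$ is continuous on $\Sigma_k$. So the identities hold for $g=1$.

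b) The operator ${\bf K}$ is induced by the trace-preserving isomorphism $\Ad\Phi_k(X_k)\circ\iota^+$ of von Neumann algebras. So it is unitary, and it carries the left regular representation for ${\bf i'}$ to $\mu_kW$. Right multiplication by $X_k$ is $(X^o_k)^{-1}$, and the map $\iota^+$ for ${\bf i}$ is the map $\iota^-$ for ${\bf i}^o$. So, by (\ref{sign}), ${\bf K}$ carries the right regular representation to $\mu_kW^o$. By Lemma \ref{one} it is an intertwiner for both.

For a trivial ${\bf c}$ the composite isomorphism is the identity by a). Hence so is the operator it induces on $L^2({\cal H}^\hbar_{\bf i},{\rm tr})$.

Finally, suppose that ${\bf c}:{\bf i}\to{\bf i}$ acts by a scalar. Then $W(\alpha)=T_{\bf c}W(\iota_{\bf c}\alpha)T_{\bf c}^{-1}$. The twist $X_k\mapsto q_k^nX_k$ is an automorphism of ${\cal H}^\hbar_{\bf i}$, implemented by a character of $\Lambda^\sharp/Z$. Apply it and let $n\to\infty$. We find that $W(\alpha)$ and $W(\iota_{\bf c}\alpha)$ are proportional, that is, $\alpha-\iota_{\bf c}\alpha\in Z$. This holds on the connected group $i\Lambda_\R$, while $Z$ is discrete. So $\iota_{\bf c}=1$, and ${\bf c}$ is trivial by {\bf F3}. \hfill$\square$

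\subsection{Level zero: the tropical and classical limits}

Let $\hbar\in i\R_{>0}$, so that $0<q<1$. There is an admissible representation in $\ell^2(\Lambda)$:
$$
W(v+iy)\delta_m=q^{i(y,\,m+v/2)}\delta_{m+v},\qquad X^v\delta_m=q^{(v,m)}\delta_{m+v}.
$$
Embed $\Lambda$ into ${\cal A}^+_{\bf i}$ by $A_j=e^{a_j}=q_j^{m_j}$. Then $X_i$ and $X_i^*$ become the operators $p^*X_i\cdot t_i^-$ and $p^*X_i\cdot t_i^+$. These are the left and right actions of \cite{FG2}, Lemma 4.1. By Lemma \ref{one} and its adjoint, the operator
$$
K=\Phi_k(X_k)\circ\iota^+:\ell^2(\Lambda')\lra\ell^2(\Lambda)
$$
intertwines both of them.

\begin{proposition}\label{zero}
a) The operators $K$ form a unitary representation of ${\cal G}$. It extends holomorphically to all $\im\hbar>0$ as a representation by bounded invertible operators.

b) As $q\to0$, the operator $K$ tends in norm to the permutation given by the tropical mutation
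$$
m_k+m'_k=\min\Bigl(\sum_j[\varepsilon_{jk}]_+m_j,\ \sum_j[-\varepsilon_{jk}]_+m_j\Bigr).
$$

c) Let $f\in C_c^\infty({\cal A}^+_{\bf i'})$, and give each lattice point the weight $\prod_j|\log q_j|$. Then, as $\hbar\to0$,
$$
\bigl\|K(f|_{\Lambda'})-(f\circ\mu_k)|_\Lambda\bigr\|=O(|\hbar|^2).
$$
\end{proposition}

{\bf Proof}. Identify $\ell^2(m+\Z e_k)$ with $L^2$ of the circle $|z|=1$, and put $n=\nu_k(m)$. Then $X_k$ is multiplication by $q_k^nz$. By {\bf C6}, $\Phi_k(X_k)$ is multiplication by
$$
z^{\min(n,0)}\prod_{a\ge1}\frac{1+q_k^{|n|+2a-1}z^{-1}}{1+q_k^{|n|+2a-1}z}.
$$
This function is holomorphic in $\hbar$. It and its inverse are bounded uniformly in $n$ and $z$, locally in $\im\hbar>0$. It tends uniformly to $z^{\min(n,0)}$ as $q\to0$, which gives b).

By {\bf C6} again, $\Phi_k(X_k)\Phi_k(X_k^{-1})$ is the shift $m\mapsto m+\nu_k(m)e_k$. This shift takes $\iota^+$ to $\iota^-$, so $K=\Phi_k(X_k^{-1})^{-1}\circ\iota^-$. The composition along ${\bf c}$ is therefore $T_{\bf c}\circ\iota_{\bf c}$, which is $1$ for trivial ${\bf c}$. The relations persist under analytic continuation. This gives a).

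For c), put $q_k=e^{-h}$, $x=\sum_j\varepsilon_{kj}a_j$ and $b=\sum_j[-\varepsilon_{kj}]_+a_j$. With the other coordinates fixed,
\begin{equation}\label{kernel}
(Kf)(a_k)=\frac h{2\pi}\sum_{a'_k}\int_{|\xi|<\pi/h}\sigma(\xi)\,e^{i\xi(b-a_k-a'_k)}f(a'_k)\,d\xi,\qquad\sigma(\xi)=\Phi_k(e^{x-ih\xi}).
\end{equation}
The classical mutation $a_k+a'_k=b+\log(1+e^x)$ corresponds to the multiplier $\sigma_0(\xi)=(1+e^x)^{i\xi}$. By Poisson summation, the Fourier sums of $f$ and $f\circ\mu_k$ differ from their Fourier integrals by $O(h^\infty)$ on $|\xi|\le\pi/h$. So, by the Parseval identity, it suffices to show that
$$
|\sigma-\sigma_0|\le Ch^2(|\xi|+|\xi|^3)\qquad(h\le1).
$$
This is trivial for $|h\xi|\ge1$. For $|\theta|\le1$ one has
$$
\arg(1+e^{s+i\theta})=\frac\theta2+\arctan\Bigl(\tanh\frac s2\,\tan\frac\theta2\Bigr)=\frac{\theta}{1+e^{-s}}+O\bigl(|\theta|^3e^{-|s|}\bigr).
$$
The phase of $\sigma$ is twice the sum of these expressions over $s=x-(2a-1)h$, $a\ge1$, with $\theta=h\xi$. The error terms add up to $O(h^2|\xi|^3)$. By the midpoint rule, the main terms give $\xi\log(1+e^x)+O(h^2|\xi|)$. \hfill$\square$

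\section{The quantum dilogarithm of integral level}

Let $\im\hbar>0$ and $2/\hbar=N+i\tau$, where $N\in\Z$ and $\tau\in\R$. Note that $\tau\ne0$. Let $\Sigma=-q^{\Z+i\R}$. For $x\in\Sigma$ define a meromorphic function of $z$ by
$$
\Phi(z;x):=\frac{\Psi_q(q^zx)}{\Psi_{\overline q}(\overline q^{\,-z}\overline x)},\qquad\Psi_q(x):=\prod_{a\ge1}(1+q^{2a-1}x)^{-1},
$$
and set $\Phi(x)=\Phi(0;x)$. Recall that $P_\nu(x)=\prod_{a=1}^\nu(1+q^{2a-1-\nu}x)$.

\begin{proposition}
The following statements hold for $x\in\Sigma$, real $t$, and integers $\nu>0$.

\vskip 1mm\noindent{\bf (C1)} $\Phi(z;x)$ has no poles in $\re z>-1$ and no zeros in $\re z<1$. Its poles on $\re z=-1$ are simple and satisfy $q^{z+1}x=-1$.

\vskip 1mm\noindent{\bf (C2)} $\Phi(z+it;x)=\Phi(z;q^{it}x)$ and $\overline{\Phi(-\overline z;x)}\,\Phi(z;x)=1$. The function $\Phi$ is continuous on $\Sigma$, has modulus one, and tends to $1$ as $x\to0$.

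\vskip 1mm\noindent{\bf (C3)} $\Phi(-\nu;x)^{-1}=P_\nu(x)\Phi(q^\nu x)^{-1}$ and $\Phi(\nu;x)=P_\nu(x)\Phi(q^{-\nu}x)$.

\vskip 1mm\noindent{\bf (C4)} $|\Phi(\pm z;x)|^{\pm1}\le C_\nu(1+|q^{\pm z}x|^\nu)$ for $0\le\re z\le\nu$.

\vskip 1mm\noindent{\bf (C5)} There are functions $h_\delta$ on $\Sigma$, $\delta>0$, such that $h_\delta(q^{-z}x)$ continues holomorphically from $i\R$ to $0\le\re z\le1$, with modulus at most $1$. If $x\ne-1$, the values of the continuation at $z=0$ and $z=1$ tend to $1$ as $\delta\to0$. For fixed $\delta$, its product with $\Phi(-z;x)$ is holomorphic on the strip and bounded uniformly in $z$ and $x$.

\vskip 1mm\noindent{\bf (C6)} If $N=0$, then $\Phi(q^nz)=z^n\Phi(q^{-n}z)=z^n\Phi(q^{-n}z^{-1})^{-1}$ for $n\in\Z$ and $|z|=1$.
\end{proposition}

{\bf Proof}. The two formulas in {\bf C2} follow from the definition. By the first of them, it is enough to prove {\bf C1} for $x=-q^n$, $n\in\Z$. The poles of the numerator and of the denominator are then simple, and lie on the lines $\im z=m\tau$, $m\in\Z$. On such a line put $l=n-mN$. The numerator has poles at $\re z=-l-1,-l-3,\dots$, and the denominator at $\re z=l+1,l+3,\dots$.

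Since $l$ is an integer, the two sequences cancel where they overlap. There remain poles at $\re z=-|l|-1,-|l|-3,\dots$ and zeros at $\re z=|l|+1,|l|+3,\dots$. A pole with $\re z=-1$ requires $l=0$, and then $q^{z+1}x=-q^{m(N+i\tau)}=-1$. This proves {\bf C1}, and the rest of {\bf C2} follows.

Both formulas in {\bf C3} reduce to $\Psi_q(q^\nu x)/\Psi_q(q^{-\nu}x)=P_\nu(x)$.

The function $\Phi(z;x)$ is a ratio of entire functions of order at most two. By the minimum modulus theorem, it is bounded by $\exp(|z|^3)$ on some arbitrarily large circles. So the Phragm\'en--Lindel\"of principle applies to it in any closed vertical strip without poles. By {\bf C2} and {\bf C3}, its moduli at $it$ and $\nu+it$ are $1$ and $|P_\nu(q^{it}x)|$. Applying the principle to $w\mapsto e^{(w-z)^2}\Phi(w;x)$ gives {\bf C4} with the upper sign. The lower sign follows from {\bf C2}.

For {\bf C5}, let $\Sigma_0=-q^{i\R}$ be the component of $\Sigma$ through $-1$. At $x=-q^{it}$ put
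$$
\psi(x)=1+it\quad\mbox{if }N\ne0,\qquad\psi(x)=1+qx\quad\mbox{if }N=0 .
$$
In the first case $t$ is determined by $x$. The continuation of $\psi(q^{-z}x)$ is $1+it-z$, respectively $1+q^{1-z}x$. On the strip it has non-negative real part, and it vanishes exactly where $\re z=1$ and $q^{1-z}x=-1$.

Set $h_\delta=\psi/(\psi+\delta)$ on $\Sigma_0$, and $h_\delta=1$ on the other components. The bound by $1$ and the limits follow at once. By {\bf C1}, the zeros of the continuation cancel the poles of $\Phi(-z;x)$ on the strip. The product is bounded on both boundary lines uniformly in $x$, since $|\Phi(-1;x)|=|1+x|^{-1}$. The Phragm\'en--Lindel\"of principle bounds it inside.

Finally, let $N=0$ and $n>0$. Let $j$ run through the symmetric set $1-n,3-n,\dots,n-1$. Then
$$
\frac{\Phi(q^nz)}{\Phi(q^{-n}z)}=\prod_j\frac{1+q^jz}{1+q^jz^{-1}}=z^n .
$$
Together with $\Phi(\overline x)=\Phi(x)^{-1}$, this gives {\bf C6}. \hfill$\square$

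\end{document}
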